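\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Ab}{Ab}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ind}{ind}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\bN}{\mathbf N}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\bd}{\mathrm b}

\begin{document}

\title[Inner inverses and projective modules]
{Projective modules after adjoining universal inner inverses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be any algebra over a field, and let $R^{(1)}$ be obtained by
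adjoining a universal inner inverse to every matrix over $R$. We show that
$R^{(1)}$ is semihereditary, and that its monoid of finitely generated
projective modules is the Grothendieck monoid of the free abelian category
on $R$.

Iterating the construction gives a von~Neumann regular algebra. We prove
that the later rounds impose no new relations on that monoid, up to
separative equivalence, and none at all on the ordered group $K_0$. It
follows that two finitely generated projective $R$-modules $P,Q$ become
stably isomorphic over every regular $R$-algebra if and only if
$P\oplus N\cong Q\oplus N$ for some finitely presented module $N$.

We also give a single normal form for the adjunction of inner inverses, or
mutual inner inverses, to any family of matrices. It answers a question of
Bergman.
\end{abstract}
\maketitle

\section{Motivation: what regularity does to projective modules}

For a ring $R$, let $V(R)$ be the monoid of isomorphism classes of finitely
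generated projective $R$-modules. By work of Bergman and Dicks
\cite{B74,BD}, every conical abelian monoid with an order-unit has this
form. Suppose, however, that $R$ is (von~Neumann) \emph{regular}, meaning
that every $p\in R$ has an \emph{inner inverse}, an element $q$ with
$pqp=p$. Then $V(R)$ has the refinement property. What else it must satisfy
is the subject of the realization and separativity problems; see
\cite{AGOP}, and \cite{ABCPV} for a recent account.

In \cite{B16}, Bergman proposed to study this by repeatedly adjoining
universal inner inverses to an algebra, and following the effect on $V$.
(For free regular rings, see also \cite{GMM}.) He found bases of
$R\langle q\mid pqp=p\rangle$ in three separate cases, distinguished by the
position of $1$ relative to $pR$ and $Rp$. One of these was applied by Ara
and O'Meara \cite{AO}. The effect on projective modules was left
undetermined, and we know of no later published determination of it.

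Here we compute that effect for a complete round of the process. Given an
algebra $R$ over a field, let $R^{(1)}$ be the result of adjoining a
universal inner inverse to every matrix over $R$. Our main result
(Theorem~\ref{T.main}) is that, with no hypothesis on $R$,
\begin{equation}\label{d.main}
V(R^{(1)})\ \cong\ M(\Ab(R)).
\end{equation}
Here $\Ab(R)$ is the free abelian category on $R$, and $M$ denotes the
monoid of objects modulo short exact sequences. So every finitely generated
projective $R^{(1)}$-module is a formal subquotient of a free $R$-module,
and two of them are isomorphic exactly when they have isomorphic
filtrations in $\Ab(R)$. In particular, refinement already holds after one
round.

Put $R^{(n+1)}=(R^{(n)})^{(1)}$ and $R^{(\infty)}=\varinjlim R^{(n)}$, a
regular algebra. In \S\ref{S.later} we show that if $x,y\in V(R^{(1)})$
become equal in $V(R^{(\infty)})$, then $nx=ny$ for all large $n$, and that
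$K_0(R^{(1)})$ is order-embedded in $K_0(R^{(\infty)})$. This gives
criteria, in terms of $R$ alone, for relations among projective modules to
be forced by regularity. In contrast with the constructions of \cite{B74},
unexpected relations do occur. For instance, the inner inverse adjoined to
the Weyl algebra in \cite[\S11]{B16} makes a nonfree projective module free
(\S\ref{S.examples}).

We begin in \S\ref{S.norm} with a normal form that needs no division into
cases, and settle a question from \cite[\S13]{B16}. That section can be read
independently of the rest. Sections \ref{S.modules}--\ref{S.monoid} prove
\eqref{d.main}. Their method, building a free module from finite pieces by
attaching cells, is modeled on Stallings' treatment of free groups
\cite{St}, Lewin's Schreier technique \cite{L}, and Schofield's treatment
of universal localization \cite{Sch}. The bound modules of \S\ref{S.bound}
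follow Cohn's theory for free algebras \cite{C}. What remains unproved is
stated in \S\ref{S.further}.

\section{Conventions and background}\label{S.defs}

Algebras are unital and over a fixed field $k$, and categories and functors
are $k$-linear. An \emph{$R$-algebra} is an algebra given with a
homomorphism from $R$. Modules are right modules unless we say otherwise.
An $m\times n$ matrix over $R$ is identified with a map $R^n\to R^m$. We
write $\add P$ for the category of direct summands of finite powers of $P$.

For elements of an abelian monoid, write $x\approx y$ if $nx=ny$ for all
sufficiently large $n$. It suffices that this hold for two coprime values
of $n$. The monoid is \emph{separative} if and only if $x\approx y$ implies
$x=y$ \cite[Lemma~2.1]{AGOP}.

Let $\cA$ be an essentially small abelian category. Its \emph{Grothendieck
monoid} $M(\cA)$ has a generator $[F]$ for each object, with relations
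$[0]=0$ and $[F]=[F']+[F'']$ for each exact sequence
$0\to F'\to F\to F''\to0$. By the Schreier refinement theorem, $[E]=[F]$ if
and only if $E$ and $F$ have \emph{isomorphic filtrations}, that is, finite
filtrations with the same factors up to order and isomorphism. For the same
reason $M(\cA)$ has refinement; cf.\ \cite{Br}. Its group completion is
$K_0(\cA)$.

We write $\cL$ for the category of left exact contravariant functors from
$\cA$ to vector spaces. It is abelian with exact direct limits, and contains
$\cA$ as a full subcategory with exact inclusion. For $F\in\cA$, the functor
$\Hom(F,Z)=Z(F)$ of $Z\in\cL$ commutes with directed unions \cite{Ga}.

Let $\Ab(R)$ be the category of finitely presented functors from finitely
presented left $R$-modules to vector spaces. These functors are extended to
all left modules by direct limits; kernels and cokernels are computed
valuewise. We need two standard facts, for which see \cite{F}, \cite{Ad} and
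\cite[Chapters~10 and~12]{P}.
\begin{itemize}
\item[(A)] The assignment $N\mapsto N\otimes_R-$ is a full embedding of the
finitely presented $R$-modules in $\Ab(R)$. The objects $N\otimes_R-$ are
injective, and every object embeds in one of them.
\item[(B)] Every functor from finitely generated projective $R$-modules to
an abelian category extends to an exact functor on $\Ab(R)$, uniquely up to
isomorphism. Natural transformations extend uniquely.
\end{itemize}
We identify $N$ with $N\otimes_R-$. This preserves cokernels, though not
kernels. By (A), every $F\in\Ab(R)$ is a subquotient of some $R^n$, and has
an injective resolution
\begin{equation}\label{d.res}
0\to F\to N_0\xrightarrow{\,d_0\,}N_1\xrightarrow{\,d_1\,}N_2\to0
\end{equation}
with the $N_j$ finitely presented modules. Let $K^\oplus(R)$ be the
Grothendieck group of finitely presented modules with respect to direct
sums only. The usual argument with resolutions gives
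\begin{equation}\label{d.K}
K_0(\Ab(R))\cong K^\oplus(R),\qquad [F]\mapsto[N_0]-[N_1]+[N_2].
\end{equation}
Finally, if $S$ is an $R$-algebra, $F\mapsto F(S)$ is an exact functor from
$\Ab(R)$ to $S$-modules, extending $N\mapsto N\otimes_RS$.

\section{A normal form for any family of matrices}\label{S.norm}

Let $(p_i)_{i\in I}$ be a family of matrices over $R$, with $p_i$ of size
$m_i\times n_i$. Let $R'$ be obtained from $R$ by adjoining the entries of
$n_i\times m_i$ matrices $q_i$, subject to $p_iq_ip_i=p_i$. Let $R''$ be its
quotient by the further relations $q_ip_iq_i=q_i$.

Take an extra index $0$, with $p_0$ the $1\times1$ zero matrix. For
$i,j\in I\cup\{0\}$, the $m_i\times n_j$ matrices over $R$ have two
distinguished subspaces: the \emph{left divisible} matrices $p_iy$, and the
\emph{right divisible} matrices $xp_j$. Choose a basis $\cB_{ij}$ of the
whole space that contains a basis of each, and arrange that
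$p_i\in\cB_{ii}$ if $p_i\ne0$. A \emph{word} is a product
\[
b_0\,q_{i_1}\,b_1\cdots q_{i_n}\,b_n,\qquad
b_r\in\cB_{i_ri_{r+1}},\quad i_0=i_{n+1}=0,\quad n\ge0.
\]
The words form a basis of the algebra freely generated over $R$ by the
entries of the $q_i$. Unlike \cite{B16}, we do not ask that $1$ be a word.
This is what removes the case distinctions.

\begin{theorem}\label{T.norm}
A basis of $R'$ is given by the words in which there is no $r$ with
$b_{r-1}$ right divisible and $b_r$ left divisible. If all $p_i$
$(i\in I)$ are nonzero, those among these words that have no subword
$q_ip_iq_i$ give a basis of $R''$.
\end{theorem}

\begin{proof}
We argue as in the Diamond Lemma \cite{B78} and \cite[\S3]{B16}. Consider the
reductions
\begin{equation}\label{d.red}
(xp_i)\,q_i\,(p_iy)\ \mapsto\ xp_iy,
\end{equation}
with the output expanded in the appropriate basis. The output depends only
on $xp_i$ and $p_iy$, and does so bilinearly. For $R''$, add the reductions
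$q_ip_iq_i\mapsto q_i$. The ideal of relations is spanned by the differences
between words and their one-step reductions. Each reduction lowers the
number of $q$'s.

Reductions of disjoint subwords commute. Two reductions \eqref{d.red} can
overlap only in a subword $(xp_i)q_i\,b\,q_j(p_jz)$ with $b=p_iy=y'p_j$.
Reducing on the left gives $(xy'p_j)q_j(p_jz)$. Its first factor is a
combination of right divisible basis elements, so it reduces to
$xy'p_jz=xbz$. By symmetry, reducing on the right leads to the same result.
The remaining overlaps are
\[
(xp_i)q_ip_iq_i,\qquad q_ip_iq_i(p_iy),\qquad q_ip_iq_ip_iq_i,
\]
and in each of these the two reductions have the same output.

By induction on the number of $q$'s, the result of fully reducing a word is
therefore independent of all choices. Full reduction is a linear map that
kills the ideal of relations and fixes the irreducible words. As those words
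span the quotient, they give a basis of it.
\end{proof}

Now take one element $p\in R$ with $1=ps+tp$ and $1\notin pR\cup Rp$. This
is the difficult case of \cite{B16}. We have $ps\notin Rp$ and
$tp\notin pR$, so we may use a single basis $\cB$, containing $p$, $ps$ and
$tp$, in all positions. Let $W$ be the set of products
\[
c_0\,q\,c_1\cdots q\,c_n,\qquad c_r\in\{1\}\cup(\cB\setminus\{ps\}),
\]
such that whenever $c_r\in Rp$, the next letter $c_{r'}\ne1$, if there is
one, is neither in $pR$ nor equal to $tp$. The first assertion below is the
theorem of \cite[\S9]{B16}. The second was suggested by hand calculations in
\cite[\S13]{B16}, and left open.

\begin{corollary}\label{C.mutual}
The set $W$ gives a basis of $R'$, and its members with no subword $qpq$
give a basis of $R''$.
\end{corollary}

\begin{proof}
For $w\in W$, form a word $w^*$ as follows. Replace each letter $1$ by $tp$
if the nearest letter other than $1$ to its left exists and lies in $Rp$;
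otherwise replace it by $ps$. Then $w\mapsto w^*$ is a bijection from $W$ to
the basis of $R'$ in Theorem~\ref{T.norm}. Its inverse replaces by $1$ each
$ps$, and each $tp$ whose preceding letter lies in $Rp$. Also, $w$ contains
$qpq$ if and only if $w^*$ does.

Expand each letter $1$ of $w$ as $ps+tp$. The reducible words that arise are
combinations of words with fewer $q$'s. In an irreducible one, a run of
$1$'s following a letter of $Rp$ must have been replaced entirely by $tp$'s.
So each irreducible word other than $w^*$ has fewer letters $ps$ than $w^*$.
Thus the transition from $W$ to the basis of Theorem~\ref{T.norm} is
unitriangular, for both $R'$ and $R''$.
\end{proof}

\section{$R^{(1)}$-modules as functors}\label{S.modules}

Let $\cA$ be an essentially small abelian category, given with a family of
inclusions $A_\xi\subseteq B_\xi$ in $\cA$, indexed by a set $\Xi$.

\begin{definition}
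A \emph{partial module} is a pair $\bZ=(Z,D)$, where $Z\in\cL$ and
$D=\bigoplus_\xi D_\xi$, each $D_\xi$ being a subspace of $\Hom(B_\xi,Z)$ on
which restriction to $A_\xi$ is injective. The elements of the $D_\xi$ are
called \emph{cells}. A morphism of partial modules is a map in $\cL$
carrying cells to cells.

We call $\bZ$ \emph{finite} if $Z\in\cA$ and $\dim D<\infty$, and
\emph{complete} if every map $A_\xi\to Z$ is the restriction of a cell in
$D_\xi$.
\end{definition}

When speaking of a given cell we omit the index $\xi$, and write
$A\subseteq B$.

Suppose that $F\mapsto F(S)$ is an exact functor from $\cA$ to the finitely
generated projective modules over an algebra $S$, and that a complement to
$A_\xi(S)$ in $B_\xi(S)$ is chosen for each $\xi$. Every $S$-module $L$ then
gives a complete partial module
\[
\widehat L\colon\ F\mapsto\Hom_S(F(S),L),
\]
whose cells are the maps vanishing on the chosen complements.

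\begin{definition}
In this situation, $S$ is a \emph{splitting algebra} for $\cA$ if
$S\cong O(S)$ for some $O\in\cA$, and $L\mapsto\widehat L$ is an equivalence
between $S$-modules and complete partial modules.
\end{definition}

\begin{lemma}\label{L.split}
For a suitable family $\Xi$, the algebra $R^{(1)}$ is a splitting algebra
for $\Ab(R)$.
\end{lemma}

\begin{proof}
For each matrix $p\colon X\to Y$ over $R$, let $K,I,C$ be its kernel, image
and cokernel in $\Ab(R)$. Put into $\Xi$ the three inclusions
\begin{equation}\label{d.three}
K\subseteq X,\qquad I\subseteq Y,\qquad K\subseteq K\oplus C.
\end{equation}

We first claim that if $Z\in\cL$, and every map $A_\xi\to Z$ extends to
$B_\xi$, then $Z$ is an exact functor. Call an inclusion $F'\subseteq F$
\emph{good} if every map $F'\to Z$ extends to $F$. For
$F''\subseteq F'\subseteq F$, the following are immediate.
\begin{itemize}
\item[(a)] If $F''\subseteq F$ is good, so is $F''\subseteq F'$.
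\item[(b)] If $F'\subseteq F$ is good, so is $F'/F''\subseteq F/F''$.
\item[(c)] If $F''\subseteq F$ and $F'/F''\subseteq F/F''$ are good, so is
$F'\subseteq F$.
\end{itemize}
Let $U$ be a subobject of a free module $Y$ of finite rank. By (A), $Y/U$
embeds in the cokernel of a matrix $f\colon X'\to Y'$. Hence
$U=g^{-1}(\im f)$ for some matrix $g\colon Y\to Y'$. Put
$h=(g,f)\colon Y\oplus X'\to Y'$. The inclusion $\ker h\subseteq Y\oplus X'$
is good by hypothesis, and $\im f\subseteq\im h$ is good by (a). By (c),
\[
U\oplus X'=h^{-1}(\im f)\ \subseteq\ Y\oplus X'
\]
is good, and then so is $U\subseteq Y$, by (b). Since every object is a
subquotient of some such $Y$, (a) and (b) prove the claim.

Next, let $p=\iota\pi$ be the image factorization of a morphism in any
abelian category. An inner inverse $q$ of $p$ gives a section $q\iota$ of
$\pi$, a retraction $\pi q$ of $\iota$, and a map from the cokernel of $p$
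to its kernel, induced by $q-qpq$. Conversely, any three such maps come from
a unique $q$. So inner inverses of $p$ correspond bijectively to splittings
of the three inclusions \eqref{d.three}, compatibly with exact functors.

Put $S=R^{(1)}$. The adjoined inner inverses give splittings of all the
inclusions $A_\xi(S)\subseteq B_\xi(S)$. Apply the claim to the functors
$F\mapsto\Hom_S(F(S),L)$, for all $L$. We find that every inclusion in
$\Ab(R)$ splits on evaluation at $S$. Hence every $F(S)$ is finitely
generated projective; and $R(S)=S$.

Finally, a complete partial module is an exact functor, by the claim. By
(B), it amounts to an $R$-module $L$ with splittings of the sequences of
vector spaces obtained from \eqref{d.three}. These splittings amount to a
$k$-linear inner inverse of the map $L^m\to L^n$ induced by each $m\times n$
matrix over $R$. That is precisely an extension of the $R$-module structure
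of $L$ to an $S$-module structure. Morphisms correspond in the same way.
\end{proof}

\begin{lemma}\label{L.quotient}
Let $S$ be a splitting algebra for $\cA$, let $E\in\cA$, and let $J$ be the
trace ideal of $E(S)$. Then $S/J$ is a splitting algebra for the quotient
$\overline{\cA}$ of $\cA$ by the Serre subcategory generated by $E$.
\end{lemma}

\begin{proof}
Use the image of $\Xi$ in $\overline{\cA}$. The functor
$F\mapsto F(S)\otimes_SS/J$ is exact and kills $E$, so it factors through
$\overline{\cA}$. A complete partial module for $\overline{\cA}$ pulls back
to one for $\cA$ that vanishes at $E$. The latter are the $\widehat L$ with
$LJ=0$. Conversely, these are exact functors vanishing at $E$, so they and
their morphisms descend uniquely to $\overline{\cA}$.
\end{proof}

\section{Expanding a partial module}\label{S.expand}

In this section $S$ is a splitting algebra for $\cA$.

Let $\bZ=(Z,D)$ be a partial module, and let $a\colon A_\xi\to Z$ be a map
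that is not the restriction of a cell. Form the pushout $Z'$ of $a$ and
$A_\xi\subseteq B_\xi$, and let $d\colon B_\xi\to Z'$ be the natural map.
Then
\[
Z\subseteq Z',\qquad Z'=Z+d(B),\qquad d^{-1}(Z)=A,
\]
and $(Z',D\oplus kd)$ is a partial module. We call it an \emph{elementary
expansion} of $\bZ$. An \emph{expansion} is the result of a well-ordered
sequence of these, with unions at limit stages. It is a \emph{finite
expansion} if the sequence is finite.

A morphism from $\bZ$ to a complete partial module extends uniquely to any
expansion. Moreover, $\bZ$ has a complete expansion: adjoin cells until all
maps $A_\xi\to Z$ are restrictions of cells, and repeat $\omega$ times. We
denote the corresponding $S$-module by $\bZ S$. Thus homomorphisms
$\bZ S\to L$ correspond to morphisms $\bZ\to\widehat L$, and $\bZ$ embeds in
$\widehat{\bZ S}$. Expanding $\bZ$ does not change $\bZ S$, and for
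$F\in\cA$ we have $(F,0)S=F(S)$.

\begin{lemma}\label{L.union}
Let $\bY$ be an expansion of $\bZ$, and $d$ a cell of $\widehat{\bZ S}$ with
$d(A)\subseteq Y$. Then either $d$ is a cell of $\bY$, or adjoining $d$ and
its image to $\bY$ is an elementary expansion. Consequently,
$\widehat{\bZ S}$ is the directed union of the finite expansions of $\bZ$.
\end{lemma}

\begin{proof}
If $d|_A$ is the restriction of a cell of $\bY$, that cell equals $d$.
Otherwise, the elementary expansion along $d|_A$ embeds in
$\widehat{\bY S}=\widehat{\bZ S}$, with its new cell going to $d$.

So the cells of one finite expansion can be added to another one at a time,
which proves directedness. The union is complete and contains $\bZ$, hence
is everything, by the universal property.
\end{proof}

Given a partial module $\bY$, call a subobject $Z\subseteq Y$ \emph{closed}
if every cell $d$ with $d(A)\subseteq Z$ has $d(B)\subseteq Z$. These cells
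make $Z$ a partial module $\bZ$. The images of all cells of $\bY$ make $Y/Z$
a partial module $\bY/\bZ$.

\begin{lemma}\label{L.exact}
If $\bZ$ is closed in $\bY$, then $0\to\bZ S\to\bY S\to(\bY/\bZ)S\to0$ is
exact.
\end{lemma}

\begin{proof}
Right exactness follows from the universal property. Suppose
$a\colon A_\xi\to Z$ is not the restriction of a cell of $\bZ$. By
closedness it is not the restriction of a cell of $\bY$, so we may expand
both along $a$. This gives $Z'\subseteq Y'$ with $Y'/Z'=Y/Z$. The new cell
maps to zero in this quotient, so $\bZ'$ is closed in $\bY'$. Continuing, we
embed a complete expansion of $\bZ$ in an expansion of $\bY$, and hence in
$\widehat{\bY S}$. Evaluation at $O$ gives the required injectivity.
\end{proof}

\begin{lemma}\label{L.model}
Let $\bY_0$ be finite. Every finitely generated submodule $L$ of $\bY_0S$
has the form $\bZ S$, with $\bZ$ finite and closed in a finite expansion
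$\bY$ of $\bY_0$. Hence every finitely presented $S$-module is $\bN S$ for
some finite $\bN$.
\end{lemma}

\begin{proof}
Generators of $L$ give a map $O^r\to\widehat L\subseteq\widehat{\bY_0S}$. By
Lemma~\ref{L.union}, its image $Z$ lies in a finite expansion $\bY$. As long
as some cell $d$ of $\bY$ has $d(A)\subseteq Z$ but $d(B)\not\subseteq Z$,
replace $Z$ by $Z+d(B)$. This stops, because the space of cells of $\bY$ is
finite-dimensional. We stay inside $\widehat L$, since a cell whose
restriction to $A$ lands in $\widehat L$ is a cell of $\widehat L$. So the
submodule $\bZ S$ lies in $L$ and contains its generators.

For the last assertion take $\bY_0=(O^n,0)$ and $\bN=\bY/\bZ$.
\end{proof}

Now let $\bZ=(Z,D)$ be finite. By a \emph{subspace} of $D$ we always mean
one of the form $H=\bigoplus H_\xi$ with $H_\xi\subseteq D_\xi$. Let $Z_H$
be the sum of the images of the cells in $H$, and put $\bZ_H=(Z_H,H)$.

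A \emph{step} is a pair of subspaces $H\subset H'=H\oplus kd$, with $d$ a
cell. The subobject $d^{-1}(Z_H)$ of $B$ depends only on the step. We call
the step \emph{free} if $d^{-1}(Z_H)\subseteq A$, and then call
$A/d^{-1}(Z_H)$ its \emph{factor}. Two facts are immediate.
\begin{itemize}
\item[(F1)] In a finite expansion, the successive spaces of cells form a
chain of free steps.
\item[(F2)] Intersecting a free step with a subspace gives a free step or an
equality.
\end{itemize}

\begin{lemma}\label{L.free}
If $H$ is joined to $D$ by a chain of free steps, then $\bZ_HS\to\bZ S$ is
split injective, with cokernel $F(S)$ for some $F\in\cA$.
\end{lemma}

\begin{proof}
For a free step $H\subset H'=H\oplus kd$, put $\bZ'=(Z_H+d(A),H)$. Then
$\bZ_H$ is closed in $\bZ'$. The quotient is the factor of the step, with no
cells. Since
\[
d^{-1}(Z_H+d(A))=d^{-1}(Z_H)+A=A,
\]
the partial module $\bZ_{H'}$ is an elementary expansion of $\bZ'$.
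Similarly, $\bZ_D$ is closed in $\bZ$, with quotient $(Z/Z_D,0)$. Now apply
Lemma~\ref{L.exact}. All the extensions split, because the modules $F(S)$
are projective.
\end{proof}

\section{The monoid after one round}\label{S.monoid}

To tell projective modules apart, we use a Jordan--H\"older lemma for free
steps. Note that it involves no cancellation in $M(\cA)$.

\begin{lemma}\label{L.JH}
Let $(Z,D)$ be finite, and suppose $0$ is joined to $H\subseteq D$ by a
chain of free steps. Then the sum $\nu(H)\in M(\cA)$ of the classes of the
factors is independent of the chain.
\end{lemma}

\begin{proof}
We induct on $\dim H$. Write $\varphi(H',H'')$ for the class of the factor
of a free step $H'\subset H''$. Let two chains have penultimate terms $H_1$
and $H_2$. If $H_1=H_2$, the inductive hypothesis applies.

Otherwise put $H_0=H_1\cap H_2$. By (F2), $0$ is joined to $H_0$ by free
steps, and both steps $H_0\subset H_i$ are free. Write $H_i=H_0\oplus kd_i$
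for $i=1,2$, and put $Z_i=Z_{H_i}$ and $\Delta=(Z_1\cap Z_2)/Z_0$. The cell
$d_1$ induces an isomorphism
\[
d_1^{-1}(Z_2)/d_1^{-1}(Z_0)\ \cong\ \Delta.
\]
As $H=H_2\oplus kd_1$, this gives
$\varphi(H_0,H_1)=[\Delta]+\varphi(H_2,H)$. By induction, the sum for the
first chain is therefore
\[
\nu(H_0)+[\Delta]+\varphi(H_2,H)+\varphi(H_1,H),
\]
which is symmetric in $H_1$ and $H_2$.
\end{proof}

We are ready for the main result.

\begin{theorem}\label{T.main}
Let $S$ be a splitting algebra for $\cA$. Then $S$ is right semihereditary,
and $[F]\mapsto[F(S)]$ is an isomorphism $M(\cA)\to V(S)$. In particular,
for every algebra $R$ over a field,
\[
V(R^{(1)})\ \cong\ M(\Ab(R)).
\]
\end{theorem}

\begin{proof}
The map is a well-defined homomorphism, since exact sequences of projective
modules split.

Let $L$ be a finitely generated submodule of $S^n$. By Lemma~\ref{L.model},
$L=\bZ S$ with $\bZ$ closed in a finite expansion of $(O^n,0)$. By (F1) and
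(F2), $0$ is joined to the space of cells of $\bZ$ by free steps. So
$L\cong F(S)$ for some $F$, by Lemma~\ref{L.free}. This proves that $S$ is
right semihereditary and that our map is onto.

Now suppose $F(S)\cong F'(S)$, and identify both with one module $L$. By
Lemma~\ref{L.union}, some finite expansion $\bY=(Y,D)$ of $(F,0)$ inside
$\widehat L$ contains $F'$. Starting from $(F',0)$, keep adjoining new cells
$d$ of $\bY$ for which $d(A)$ lies in the object already built. By
Lemma~\ref{L.union}, this gives a finite expansion $\bY'$ of $(F',0)$. When
the process stops, $\bY'$ is closed in $\bY$. As $\bY'S=\bY S$,
Lemma~\ref{L.exact} gives $(\bY/\bY')S=0$, so $\bY'=\bY$. Thus $\bY$ is a
finite expansion of both $F$ and $F'$.

Let $(Y_j,H_j)$, $0\le j\le n$, be the stages of the expansion from $F$. Let
$d_j$ be the $j$th new cell, and put $Z_j=Y_{H_j}$. Then
\[
Y_j=Y_{j-1}+Z_j,\qquad Y_{j-1}\cap Z_j=Z_{j-1}+d_j(A).
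\]
Hence $Y_j/Z_j$ is the quotient of $Y_{j-1}/Z_{j-1}$ by a copy of the factor
of the step $H_{j-1}\subset H_j$. Applying this for $j=1,\dots,n$ gives
\[
[F]=\nu(D)+[Y/Y_D].
\]
By Lemma~\ref{L.JH}, the right side depends only on $\bY$. So $[F]=[F']$.

The last assertion now follows from Lemma~\ref{L.split}.
\end{proof}

The same result holds for mutual inner inverses: simply omit the third
inclusion in \eqref{d.three}.

\begin{corollary}\label{C.main}
The monoid $V(R^{(1)})$ has refinement, and $K_0(R^{(1)})\cong K^\oplus(R)$.
The algebra $R^{(1)}$, and its quotient by the trace ideal of any finitely
generated projective module, are left and right semihereditary.
\end{corollary}

\begin{proof}
The first sentence follows from \S\ref{S.defs}. The right-hand version of
the second follows from the theorem and Lemma~\ref{L.quotient}. For the
left-hand version, note that the construction of $R^{(1)}$ is left-right
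symmetric, and that a finitely generated projective module has the same
trace ideal as its dual.
\end{proof}

\section{Bound modules}\label{S.bound}

Let $S$ be left and right semihereditary. Its finitely presented modules
form an abelian category. Each has a resolution of length at most one by
finitely generated projectives, so it has a class in $K_0(S)$, additive on
exact sequences.

A finitely presented module $T$ is \emph{bound} if $\Hom(T,S)=0$. For $N$
finitely presented, let $\bd N$ be the intersection of the kernels of all
maps $N\to S$. The left module $\Hom(N,S)$ is finitely generated, so
$N/\bd N$ embeds in some $S^r$, and is projective. Therefore
\begin{equation}\label{d.bound}
N\ \cong\ \bd N\oplus N/\bd N.
\end{equation}
It follows that $\bd N$ is the largest bound submodule of $N$, and that
$\bd N$ and $N/\bd N$ are additive functors of $N$.

\begin{proposition}\label{P.finite}
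Let $S=R^{(1)}$.
\begin{itemize}
\item[(i)] The bound submodules of a finitely presented $S$-module satisfy
the ascending chain condition.
\item[(ii)] Every bound $S$-module has a finite-dimensional endomorphism
algebra.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\bN=(N,D)$ be a finite partial module, and $T$ a bound submodule of
$\bN S$. Write $T=\bZ S$ as in Lemma~\ref{L.model}, and let $H$ be the
intersection of $D$ with the space of cells of $\bZ$. By (F1) and (F2), $H$
is joined to the latter space by free steps. Since $T$ has no nonzero
projective summand, Lemma~\ref{L.free} gives
\begin{equation}\label{d.core}
T=\bN_HS\qquad\text{for some subspace }H\subseteq D.
\end{equation}
In particular, $T$ is determined by the space of those cells in $D$ whose
images lie in $\widehat T$. That space grows with $T$, and
$\dim D<\infty$. This proves (i).

For (ii), write a bound module as $T=\bN S$, with $\dim D$ as small as
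possible. By \eqref{d.core} and minimality, $T=\bN_DS$. So an endomorphism
$f$ of $T$ is determined by its effect on the cells in $D$. The graph of $f$
is a bound submodule of $(\bN\oplus\bN)S$. By \eqref{d.core}, it equals
$(\bN\oplus\bN)_HS$ for some $H\subseteq D\oplus D$. The cells in $H$ have
the form $(d,fd)$, so $H$ projects injectively to $D$. The graph is
isomorphic to $T$, so $\dim H\ge\dim D$ by minimality. Hence $fD\subseteq D$,
and $\End(T)$ embeds in $\End_k(D)$.
\end{proof}

By (ii), the Krull--Schmidt theorem holds for bound modules over
$S=R^{(1)}$. Together with \eqref{d.bound}, this gives
\begin{equation}\label{d.KS}
K^\oplus(S)=K_0(S)\oplus\Gamma(S),
\end{equation}
where $\Gamma(S)$ is the free abelian group on the isomorphism classes of
indecomposable bound modules.

\section{The later rounds}\label{S.later}

In the next two propositions, $S=R^{(n)}$ with $n\ge1$. The results of
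\S\ref{S.bound} apply to $S$. Theorem~\ref{T.main} identifies the map
$V(S)\to V(S^{(1)})$ with the natural map $V(S)\to M(\Ab(S))$. By
\eqref{d.K}, the induced map on $K_0$ is the inclusion of the first summand
in \eqref{d.KS}.

The first proposition uses a least fixed point, as in Banach's proof of the
Schr\"oder--Bernstein theorem.

\begin{proposition}\label{P.order}
If $x\in K_0(S)$ becomes the class of an object $F$ in $K_0(\Ab(S))$, then
$x$ is the class of a finitely generated projective $S$-module.
\end{proposition}

\begin{proof}
Take a resolution \eqref{d.res} of $F$. Then $N_0\to N_1\to N_2\to0$ is an
exact sequence of modules, and $x=[N_0]-[N_1]+[N_2]$ in $K^\oplus(S)$. The
$\Gamma(S)$-component of $x$ is zero, so there is an isomorphism
$\theta\colon\bd N_0\oplus\bd N_2\to\bd N_1$.

Given bound submodules $T_0\subseteq N_0$ and $T_2\subseteq N_2$, put
$T_1=\theta(T_0\oplus T_2)$. The operation
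\[
(T_0,T_2)\ \longmapsto\ \bigl(\bd(d_0^{-1}T_1),\ d_1T_1\bigr)
\]
on such pairs preserves inclusions. Iterating it from $(0,0)$, we reach a
fixed pair, by Proposition~\ref{P.finite}(i). For that pair,
$P=d_0^{-1}(T_1)/T_0$ is projective. Since $d_1T_1=T_2$, the sequence
\[
0\to P\to N_0/T_0\to N_1/T_1\to N_2/T_2\to0
\]
is exact. As $T_1\cong T_0\oplus T_2$, we get $[P]=[N_0]-[N_1]+[N_2]=x$ in
$K_0(S)$.
\end{proof}

\begin{proposition}\label{P.sep}
If finitely generated projective $S$-modules $P$ and $Q$ have isomorphic
filtrations in $\Ab(S)$, then $[P]\approx[Q]$ in $V(S)$.
\end{proposition}

\begin{proof}
Let $J$ be the trace ideal of $P$. Put $\bar S=S/J$, and let bars denote
$-\otimes_S\bar S$. A finitely generated module $L$ with $\bar L=0$ is a
quotient of a power of $P$; if it is projective, it lies in $\add P$.

Let $F_1,\dots,F_r$ be the common factors of the two filtrations. The
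functor $P$ vanishes on left $\bar S$-modules. Hence so do the $F_i$, and so
does $Q$. Thus $Q\in\add P$, and by symmetry $P\in\add Q$. We shall prove
that $[P]=[Q]$ in $K_0(\add P)$, by realizing $[Q]-[P]$ as an index.

\emph{The index.} Let $x\colon Y\to Y'$ be a map of finitely generated
projective modules such that $\bar x$ is an isomorphism. There is a map
$c\colon E\to Y'$, with $E\in\add P$, such that
$(x,c)\colon Y\oplus E\to Y'$ is onto. Its kernel $E'$ is a direct summand
with $\bar E'=0$. Put
\[
\ind x=[E']-[E]\ \in\ K_0(\add P).
\]
Enlarging $E$ by a summand enlarges $E'$ by the same summand, so this is
independent of $c$. It depends only on $\bar x$, since two lifts of $\bar x$
differ by a map factoring through a power of $P$, which can be included in
$E$. It is additive under direct sums. It is also additive under
composition, since the kernel of a composite of split surjections is the
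direct sum of the two kernels. We thus obtain a homomorphism
$\ind\colon K_1(\bar S)\to K_0(\add P)$.

We claim that it kills every $\alpha\in GL_m(\bar S)$ that is algebraic over
$k$. Take $f\in k[t]$ with $f(\alpha)=0$ and $f(0)\ne0$, and lift $\alpha$
to a matrix $y$ over $S$. The image of $f(y)$ lies in a submodule
$L_0\subseteq S^m$ that is a quotient of a power of $P$. Then
$L=\sum_{j<\deg f}y^jL_0$ is $y$-invariant, and $L\in\add P$ because $S$ is
semihereditary. Since $f(y)$ kills $S^m/L$, the map $y$ acts bijectively on
that quotient. Taking for $c$ the inclusion of $L$, we get
$E'\cong y^{-1}(L)=L$. So $\ind\alpha=0$.

\emph{An isomorphism with trivial reduction in $K_1$.} By
Corollary~\ref{C.main}, $\bar S$ is semihereditary on both sides. So an
automorphism $w$ of a finitely presented $\bar S$-module $L$ has a class
$\delta(w)\in K_1(\bar S)$, namely that of the induced automorphism of
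$L/\bd L$. This class is additive under composition. For a block triangular
automorphism, it is the sum of the classes of the diagonal blocks.

Choose a resolution \eqref{d.res} of each $F_i$. Let
$N_0\xrightarrow{d_0}N_1\xrightarrow{d_1}N_2$ be the direct sum of these
complexes. Each $F_i$ vanishes on left $\bar S$-modules. So each of the $r$
summands of $0\to\bar N_0\to\bar N_1\to\bar N_2\to0$ is pure exact, and
therefore split. Choose a block diagonal section $h$ of $\bar d_1$, and put
\[
v=(\bar d_0,h)\colon\ \bar N_0\oplus\bar N_2\ \xrightarrow{\ \cong\ }\
\bar N_1.
\]

The horseshoe lemma, applied to the filtration of $P$, gives an exact
sequence
\[
0\to P\to N_0\xrightarrow{\,e_0\,}N_1\xrightarrow{\,e_1\,}N_2\to0
\]
in $\Ab(S)$. Here $e_j$ is block triangular, for the order of the factors in
$P$, and has diagonal $d_j$. All terms are injective, so the sequence
splits. A retraction $N_0\to P$ and a section $h_P$ of $e_1$ give an
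isomorphism $u_P\colon N_0\oplus N_2\to P\oplus N_1$, with
$\bar u_P=(\bar e_0,\bar h_P)$.

The map $h'=h(\bar e_1h)^{-1}$ is a triangular section of $\bar e_1$ with
diagonal $h$. Hence $(\bar e_0,h')v^{-1}$ is unitriangular. Also,
$\bar h_P-h'$ factors through $\bar e_0$. So $\bar u_P$ differs from
$(\bar e_0,h')$ by a unitriangular automorphism of
$\bar N_0\oplus\bar N_2$. It follows that $\delta(\bar u_Pv^{-1})=0$.

The same construction applies to $Q$, with the same $N_j$ and $v$. Thus
\[
u=u_Qu_P^{-1}\colon\ P\oplus N_1\to Q\oplus N_1
\]
is an isomorphism with $\delta(\bar u)=0$.

\emph{Comparison.} Write $N_1=T\oplus Y$ with $T=\bd N_1$. Then $u$
restricts to an automorphism $w$ of $T$, and induces an isomorphism
$P\oplus Y\to Q\oplus Y$. Let $x\colon Y\to Y$ and $c\colon P\to Y$ be
components of the latter. The map $(x,c)$ is onto with kernel isomorphic to
$Q$, so $\ind x=[Q]-[P]$.

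On the other hand, $\bar u$ is triangular with diagonal blocks $\bar w$ and
$\bar x$. So $\delta(\bar x)=-\delta(\bar w)$. By
Proposition~\ref{P.finite}(ii), $w$ is algebraic over $k$. Hence
$\delta(\bar w)$ is represented by an algebraic matrix, and has index zero.
Therefore $[P]=[Q]$ in $K_0(\add P)$.

Since $\add P=\add Q$, for some $m$ we have both
$P\oplus P^m\cong Q\oplus P^m$ and $P\oplus Q^m\cong Q\oplus Q^m$. For
$\ell\ge2m$ these give $P^\ell\cong P^m\oplus Q^{\ell-m}\cong Q^\ell$.
\end{proof}

Putting the rounds together, we obtain the following.

\begin{theorem}\label{T.later}
Let $R$ be any algebra over a field.
\begin{itemize}
\item[(i)] Elements $x,y$ of $M(\Ab(R))\cong V(R^{(1)})$ satisfy
$x\approx y$ if and only if their images in $V(R^{(\infty)})$ do. In
particular, if $M(\Ab(R))$ is separative, it embeds in $V(R^{(\infty)})$.
\item[(ii)] We have
\[
K_0(R^{(\infty)})\ \cong\ K^\oplus(R)\oplus\bigoplus_{n\ge1}\Gamma(R^{(n)}),
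\]
with each $\Gamma(R^{(n)})$ free abelian. An element of the first summand is
the class of a projective $R^{(\infty)}$-module if and only if it is the
class of an object of $\Ab(R)$.
\end{itemize}
\end{theorem}

\begin{proof}
The functors $V$ and $K_0$ commute with direct limits. So (ii) follows from
Corollary~\ref{C.main}, \eqref{d.KS} and Proposition~\ref{P.order}.

In (i), the relation $x\approx y$ is expressed by two equations. It
therefore suffices to descend it from $V(R^{(n+1)})$ to $V(R^{(n)})$, for
$n\ge1$. Suppose $mx=my$ and $(m+1)x=(m+1)y$ in $V(R^{(n+1)})$. By
Proposition~\ref{P.sep}, $mx\approx my$ and $(m+1)x\approx(m+1)y$ in
$V(R^{(n)})$. Then $\ell x=\ell y$ there for two coprime values of $\ell$,
so $x\approx y$.
\end{proof}

Every matrix over a regular ring has an inner inverse. So the regular
$R$-algebra $R^{(\infty)}$ maps to every regular $R$-algebra, and
Theorem~\ref{T.later} has the following consequence.

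\begin{corollary}\label{C.forced}
Let $P$ and $Q$ be finitely generated projective $R$-modules.
\begin{itemize}
\item[(i)] They become stably isomorphic over every regular $R$-algebra if
and only if $P\oplus N\cong Q\oplus N$ for some finitely presented
$R$-module $N$.
\item[(ii)] We have $[P\otimes_RU]\approx[Q\otimes_RU]$ for every regular
$R$-algebra $U$ if and only if, for all large $n$, the objects $P^n$ and
$Q^n$ of $\Ab(R)$ have isomorphic filtrations.\qed
\end{itemize}
\end{corollary}

Bergman's process adjoins inner inverses to elements only. Its limit is also
a regular $R$-algebra that maps to every other. So the conditions in
Corollary~\ref{C.forced} describe the corresponding relations in that limit
as well.

\section{Some relations that are not obvious}\label{S.examples}

Suppose $k$ has characteristic zero, and let
$R=k\langle p,s\mid ps=sp+1\rangle$ be the Weyl algebra, a hereditary
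noetherian domain. The module $T=R/pR$ has a basis $e_0,e_1,\dots$ with
\[
e_ns=e_{n+1},\qquad e_np=-ne_{n-1}.
\]
Let $J_i$ be the annihilator of $e_i$, for $i=0,1$. Then $J_0=pR\cong R$.
The projective module $J_1$ is the familiar nonprincipal right ideal
containing $p^2$ and $ps+1$. Indeed, a generator would divide $p^2$, and so
by degree in $s$ would be a scalar multiple of $1$, $p$ or $p^2$. None of
these generates $J_1$.

\begin{proposition}
Over $R'=R\langle q\mid pqp=p\rangle$, the nonfree module $J_1$ becomes
free. Thus $V(R)\to V(R')$ is not injective.
\end{proposition}

\begin{proof}
The map $R\to T\oplus T$, $r\mapsto(e_0r,e_1r)$, is onto, since it takes
$p$ to $(0,-e_0)$. Its kernel is $X=J_0\cap J_1$, and each $J_i/X\cong T$ is
a direct summand of $R/X$.

Since $p$ has an inner inverse in $R'$, the modules $C=T\otimes_RR'$ and
$K=\Tor_1^R(T,R')$ are projective. Let $I$ and $I_i$ be the images of
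$X\otimes_RR'$ in $R'$ and in $J_i\otimes_RR'$, respectively. Then
\[
R'\cong I\oplus C^2,\qquad J_i\otimes_RR'\cong I_i\oplus C.
\]
The surjection $I_i\to I$ has kernel
$\Tor_1^R(R/X,R')/\Tor_1^R(J_i/X,R')\cong K$, and it splits because $I$ is
projective. So $J_i\otimes_RR'\cong K\oplus I\oplus C$ for both values of
$i$.
\end{proof}

Collapse can also occur in $K_0$, over any field. We use a classical failure
of cancellation. Let
\[
N=k[t],\qquad R=k+t^2N,\qquad L=k(1+t)+t^2N.
\]
Then $L$ is an invertible $R$-module, with inverse $k(1-t)+t^2N$. It is not
free, since a generator would be a unit of $N$. Taking determinants,
$[L]\ne[R]$ in $K_0(R)$. But the matrix
\[
\begin{pmatrix}1+t&t^2\\-1&1-t\end{pmatrix}\in SL_2(N)
\]
carries $R\oplus N$ onto $L\oplus N$. So $L$ becomes stably free over every
regular $R$-algebra, commutative or not.

By contrast, if $R$ is a Dedekind domain, \eqref{d.bound} shows that
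$K_0(R)$ is a direct summand of $K^\oplus(R)$. By Theorem~\ref{T.later}, the
whole ideal class group then survives in $K_0(R^{(\infty)})$, although it
dies in every commutative regular $R$-algebra.

\section{Remaining questions}\label{S.further}

Theorem~\ref{T.main} is exact, but Theorem~\ref{T.later}(i) falls short of
the statement one would most like to have:
\begin{quote}
Is $V(R^{(1)})\to V(R^{(\infty)})$ an order-embedding for every $R$?
\end{quote}
We have neither proved nor disproved this. A positive answer would let us
replace $\approx$ by equality in Corollary~\ref{C.forced}(ii), and drop the
exponent $n$. The loss occurs in Proposition~\ref{P.sep}, where the index is
computed in $K_0(\add P)$ and so allows extra copies of $P$. By
Theorem~\ref{T.later}(i), injectivity can fail only if $M(\Ab(R))$ is not
separative.

Also, while Theorem~\ref{T.norm} applies to any family of matrices,
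Theorem~\ref{T.main} uses the family of all of them. For a smaller family,
the map $R'\to R^{(1)}$ shows that two projective $R$-modules can become
isomorphic over $R'$ only if they have isomorphic filtrations in $\Ab(R)$.
We do not have a presentation of $V(R')$ in general.

\end{document}
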